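# A short proof of rationality for triangle tilings with 3α + 2β = π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beeson proved that if a triangle T with 3α + 2β = π tiles a triangle not similar to T, then the sides of T are commensurable. We give a short, self-contained proof. It uses no classification of interior vertices, no graph of edge relations, and no earlier theorem on tilings. The five tiling equations follow from the same computation.

## 1. Introduction

A *tiling* of a triangle Δ by a triangle T is a dissection of Δ into finitely many congruent copies of T, called *tiles*. Reflections are allowed, and the tiling need not be edge-to-edge. Suppose the tiles can be colored black and white so that tiles sharing a boundary segment have different colors. The absolute difference between the numbers of black and white tiles is then the *coloring number*.

**Theorem.** *Let T have angles α, β, γ with 3α + 2β = π. Suppose that a triangle Δ, not similar to T, is tiled by N copies of T. Then α/π is irrational and the sides of T have rational ratios.*

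**Corollary.** *The sides of T are proportional to (mk, k² − m², k²) for coprime integers 0 < m < k. The coloring number M exists, and one of the following rows holds for some positive integer j.*

| | Angles of Δ | N | M |
|---|---|---|---|
| 1 | α+β, α+β, α | j²(k² − m²) | j(k − m) |
| 2 | β, β, 3α | j²(3k² − m²) | j(k + m) |
| 3 | 2α, β, α+β | j²(2k² − m²) | jm |
| 4 | α, α, α+2β | j²(k² − m²)(2k² − m²) | j(k − m)(2k + m) |
| 5 | α, 2α, 2β | j²(2k² − m²)(3k² − m²) | j(k − m)(2k + m) |

*In rows 1, 4 and 5, N is not prime. Each N allows only finitely many pairs (T, Δ) up to scale.*

### Previous work

The five shapes are due to Laczkovich [7]. The rationality theorem, a tiling equation for each shape, and the last two assertions of the Corollary are due to Beeson [1]. The sharp forms of rows 1 and 4 are due to Bonfioli [5], and that of row 5 to Paliy [10]; I rely on [1] for these attributions. The Theorem is one case of the general rationality theorem of Beeson and Zhang [4], who take this case from the earlier literature. That general theorem is used in [2] and [3].

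The simplest previous proof I know is in the 2026 revision of [1]. It has three parts.

1. Rational α/π is excluded by citing Laczkovich's classification [7, Theorems 5.1 and 5.3]. As [1] notes, the case needed is one that [7] leaves to similar arguments.
2. Four shapes are settled by area and two signed-length invariants. One of them needs an elimination between two quartic equations.
3. Shape 3 is settled using a directed graph of Laczkovich. This needs a classification of vertex types, a propagation lemma, a degree count, and a pigeonhole argument on the boundary.

### What is new

The contribution is the proof, which simplifies each part.

- The graph argument is replaced by Lemma 2, a two-line observation about one boundary edge.
- With a suitable scale λ, the two invariants become the values of one linear function. Every shape then gives λ ∈ ℚ and 2λ sin(α/2) ∈ ℤ, with no elimination.
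- The classification is replaced by the observation that the Galois conjugates of T lie on two parallel lines in the plane of angle triples.

A reader who cites Laczkovich's classification, as [1] does, needs only Sections 2 and 3 for the Theorem. Section 4 removes that citation.

Two tools are borrowed, and both are proved here. Signed lengths were used by Laczkovich [8] and in [4, 5], and the two used below are those of [1]. Conjugate tilings are due to Laczkovich [6, 9].

## 2. Two lemmas

We have 0 < α < π/3, β = (π − 3α)/2 and γ = (π + α)/2 = 2α + β. Put

$$s=2\sin(\alpha/2)\in(0,1),\qquad d=2\cos\alpha=2-s^2 .$$

The sines of α, β, γ are sin α, cos(3α/2), cos(α/2). Dividing by the last, we may take the opposite sides of T to be

$$a=s,\qquad b=1-s^2=d-1,\qquad c=1. \tag{1}$$

The aim is to show that s is rational.

A *vertex* is a vertex of some tile, and a *corner* is a vertex of Δ. Place Δ in ℂ with a corner at 0 and a side on the real axis. The group G = ℤα + ℤβ contains γ and π. Any two tiles are joined by a chain of tiles in which consecutive ones share a boundary segment. Hence the direction of every tile edge lies in G.

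Let ω(u,v) be a real number assigned to each directed segment uv that joins two vertices along a tile edge or along a side of Δ. Call ω *additive* if ω(v,u) = −ω(u,v), and ω(u,w) = ω(u,v) + ω(v,w) whenever the vertex v lies between u and w. For a triangle τ, let ω(τ) be the sum of ω over its sides, directed counterclockwise.

**Lemma 1.** *If ω is additive, then ω(Δ) = Σ ω(τ), summed over the tiles τ.*

*Proof.* Cut every tile edge at all the vertices on it. Each interior piece occurs twice, in opposite directions, and cancels. The remaining pieces form the boundary of Δ. ∎

**Lemma 2.** *Suppose a side of Δ, of length X, ends at a corner where every tile angle is α. Then X lies in the field ℚ(s², X²).*

*Proof.* The side is a union of tile edges, and the one at that corner has length b or c. By (1), X = h + ns with n ∈ ℤ, h ∈ ℚ(s²) and h > 0. Expanding (X − h)² = n²s² gives X = (X² + h² − n²s²)/(2h). ∎

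## 3. If α/π is irrational, then s is rational

In this case α and β are linearly independent over ℚ.

**The shapes.** Each angle of Δ is a sum of α's and β's, with three α's and two β's in all. If both β's belong to one corner, the other two angles are (α, α) or (α, 2α). These are rows 4 and 5. Otherwise the angle containing no β is 3α (row 2), 2α (row 3), or α (row 1, or Δ similar to T).

**The invariant.** Choose ε = ±1 and put t = εs. Define a homomorphism χ: G → {±1} by

$$\chi(\alpha)=-1,\qquad \chi(\beta)=-\varepsilon .$$

Then χ(γ) = −ε and χ(π) = −1. Therefore

$$\omega(u,v)=|v-u|\;\chi(\arg(v-u))$$

is well defined and additive.

Consider a tile or Δ, with angles A, B, C and opposite sides X, Y, Z. Let x, y, z be the values of χ on the counterclockwise directions of these sides. The boundary turns by π − A at A, so yz = −χ(A), that is, x = −xyz·χ(A). The same holds at B and C, so the value of ω on this triangle is

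$$\pm\bigl(\chi(A)X+\chi(B)Y+\chi(C)Z\bigr). \tag{2}$$

For a tile, (2) equals ±(d + t), and d + t = (2 − t)(1 + t) ≠ 0. Lemma 1 now gives:

$$\text{for both } t=s \text{ and } t=-s,\quad \frac{\omega(\Delta)}{(2-t)(1+t)}\ \text{ is a sum of } N \text{ terms } \pm1. \tag{3}$$

**The computation.** Dividing the sines of the possible angles of Δ by sin γ gives

$$\alpha\mapsto s,\qquad \beta\mapsto b,\qquad \alpha+\beta\mapsto1,\qquad 2\alpha,\ \alpha+2\beta\mapsto sd,\qquad 3\alpha,\ 2\beta\mapsto s(d^2-1).$$

These determine the sides of Δ up to a real factor λ > 0, which we normalize as in the table below. Every shape has an angle α or β. Comparing areas, N is the product of the two sides at that angle, divided by b or s respectively. The column ±ω(Δ) is (2), and M(t) is that entry divided by (2 − t)(1 + t).

| | Angles | Opposite sides | N | ±ω(Δ) | M(t) |
|---|---|---|---|---|---|
| 1 | α+β, α+β, α | λ(b, b, bs) | λ²b | λ(1 − t²)(2 − t) | λ(1 − t) |
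| 2 | β, β, 3α | λ(1, 1, s(d+1)) | λ²(d+1) | λ(2 + 3t − t³) | λ(1 + t) |
| 3 | 2α, β, α+β | λ(sd, b, 1) | λ²d | λ(td + t²) | λt |
| 4 | α, α, α+2β | λ(b, b, bd) | λ²d(d−1) | λ(1 − t²)(4 − t²) | λ(d − t) |
| 5 | α, 2α, 2β | λ(1, d, d²−1) | λ²d(d+1) | λ(1 − t²)(4 − t²) | λ(d − t) |

In rows 4 and 5 we used b(2 + d) = d² + d − 2 = (1 − t²)(4 − t²).

**The conclusion.** By (3), M(s) and M(−s) are integers of the same parity. Their half-difference and half-sum are therefore integers. The half-difference gives **λs ∈ ℤ in every row**. It remains to see that λ is rational.

- *Rows 1 and 2.* The half-sum is λ.
- *Rows 4 and 5.* The half-sum is λd ≠ 0, and N = λd(λd ∓ λ). Hence λ is rational.
- *Row 3.* Here 2λ² = N + (λs)², so λ² and s² = (λs)²/λ² are rational. The side of length λ ends at the corner of angle 2α, which can only consist of two tile angles α. By Lemma 2, λ is rational.

Thus s = (λs)/λ is rational. ∎

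## 4. The ratio α/π is irrational

Suppose that α/π is rational. Then L = ℚ(i, e^{iα/2}) is a cyclotomic field. It contains s, e^{iα} and e^{iβ}, and hence every edge vector of every tile.

Let P, Q, R be the total numbers of tile angles α, β, γ at the three corners. (If α = β, label the angles of each tile in either way.) Then Pα + Qβ + Rγ = π. The numbers P, Q, R are not all equal, since otherwise all three would be 1 and Δ would be similar to T.

**Step 1: all vertices lie in L.** The corners lie in L, because the sides of Δ are unions of tile edges. Suppose some vertices are not in L, and let v be an extreme point of their convex hull. A tile with a vertex at v has no vertex in L, so it lies in this hull. The angles at v of these tiles therefore sum to less than π. But at any vertex other than a corner they sum to π or 2π.

**Step 2: conjugating the tiling.** Let σ ∈ Gal(L/ℚ), and write v′ = σ(v). For a triangle τ = uvw, let τ′ = u′v′w′. We claim that the triangles τ′ tile Δ′.

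Since σ commutes with complex conjugation, squared distances are transformed by σ. So are signed areas, up to the fixed sign σ(i)/i. In particular, collinear points stay collinear. All tiles have the same area, and Δ has N times that area. Hence Δ′ and all the τ′ are nondegenerate and have the same orientation.

Take a point z on no line through two conjugated vertices. Let ω(u,v) ∈ (−π, π) be the signed angle that u′v′ subtends at z. Such angles add for three points of a line in any order, so ω is additive. For τ a tile or Δ, ω(τ) is ±2π if z ∈ τ′ and 0 otherwise, always with the same sign. By Lemma 1, z lies in exactly one conjugated tile if z ∈ Δ′, and in none otherwise. This proves the claim.

The conjugated tiles are congruent to one another. Call their angles α′, β′, γ′. Since σ is injective, the tile angles at the corners of Δ′ correspond exactly to those at the corners of Δ. Therefore

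$$P\alpha'+Q\beta'+R\gamma'=\pi\qquad\text{for every }\sigma. \tag{4}$$

**Step 3: two parallel lines.** Write σ(e^{iα}) = e^{±iθ} with 0 ≤ θ ≤ π, so that σ(s²) = 4 sin²(θ/2). Since s² ≠ 0, 1, 4, we have θ ≠ 0, π/3, π. By (1), a conjugated tile has sides

$$2\sin(\theta/2),\qquad |1-4\sin^2(\theta/2)|,\qquad 1 .$$

These are proportional to sin θ, |cos(3θ/2)|, cos(θ/2). Hence

$$(\alpha',\beta',\gamma')=\begin{cases}\left(\theta,\ \frac{\pi-3\theta}{2},\ \frac{\pi+\theta}{2}\right)&\text{if }\theta<\pi/3,\\[4pt] \left(\pi-\theta,\ \frac{3\theta-\pi}{2},\ \frac{\pi-\theta}{2}\right)&\text{if }\theta>\pi/3.\end{cases}$$

In the plane α′ + β′ + γ′ = π, these points lie on the parallel lines 3α′ + 2β′ = π and 3α′ + 2β′ = 2π respectively. Distinct conjugates of s² give distinct points.

Both lines occur. The identity gives the first. Also s² = 2 − 2cos α is an algebraic integer with positive conjugates, so their product is at least 1. Since s² < 1, some conjugate exceeds 1, and this gives the second.

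As P, Q, R are not all equal, (4) defines a line in the same plane. It meets both parallels, so it meets each exactly once. **Thus s² has exactly two conjugates.**

The root of unity e^{iα} then has degree 4, so its order is 5, 8, 10 or 12. Since α < π/3, we get α ∈ {π/5, π/4, π/6}.

**Step 4: the three remaining angles.** If α = π/5, the other conjugate has θ = 3π/5, and (4) gives

$$P+Q+3R=5=2P+2Q+R.$$

So R = 1 and P + Q = 2. As α = β, this makes Δ similar to T, a contradiction.

Now let α = π/4 or π/6, so that d = √r with r = 2 or 3. The other conjugate has θ = π − α, and its angles are (α, β + π/2, γ − π/2). Thus (4) gives Q = R. Since γ is obtuse, R ≤ 1, and Q = R = 1 would force P = 1. Hence every tile angle at every corner is α.

Take a side of Δ of length X, with adjacent angles B and C. These are multiples of α. For our two values of α, it follows that cot B and cot C are rational multiples of cot α. Therefore

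$$X^2=2\,\mathrm{area}(\Delta)\,(\cot B+\cot C)=Nb\sin\alpha\,(\cot B+\cot C)$$

is a nonzero rational multiple of 2b cos α = r − √r. By Lemma 2, X ∈ ℚ(√r). Taking norms to ℚ shows that r² − r is a rational square. But r² − r is 2 or 6.

This contradiction, together with Section 3, proves the Theorem. ∎

## 5. Proof of the Corollary

Write s = m/k in lowest terms. By (1), the sides of T are proportional to (mk, k² − m², k²).

For ε = 1 we have χ(α) = χ(β) = χ(γ) = −1. So χ takes a single value on the three counterclockwise edge directions of each tile. Tiles sharing a boundary segment get opposite values. This is the required coloring, and its coloring number is M = M(s).

*Rows 1–3.* Here λ is an integer. In row 3 this holds because λ is rational and 2λ² ∈ ℤ. Since also λs ∈ ℤ, we get λ = jk with j a positive integer.

*Rows 4 and 5.* Put j = λ/k². Then j(2k² − m²) = λd is an integer. Each side of Δ is a sum of tile edges, so k² times its length is an integer. Applied to the first side, this shows that jk²(k² − m²) in row 4, or jk⁴ in row 5, is an integer. Since 2k² − m² is coprime to both k and k² − m², j is an integer.

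Substituting these values of λ in the table of Section 3 gives the stated N and M. In every row N ≥ j²(k² − m²) ≥ j²k, which gives finiteness.

In rows 4 and 5, N is a product of two integers greater than 1. For row 1 it suffices to exclude j = 1. In that case the base of Δ has length mb. Suppose it contains q edges of length b. Multiplying its length by k² and reducing modulo k gives q ≡ m (mod k). As 0 ≤ q ≤ m < k, the base consists of exactly m edges, all of length b.

Each of these m tiles has its obtuse angle γ at an end of its edge on the base. Neither base corner can hold such an angle, since α + β is acute. Each of the m − 1 division points can hold at most one. This is impossible, so j ≥ 2 and N is composite. ∎

**Remark (the converse).** Every rational T with 3α + 2β = π does tile a triangle not similar to itself. For completeness, here is Beeson's construction [1]. Rescale so that (a, b, c) = (mk, k² − m², k²). Write nT for T enlarged n times, which is tiled by n² copies of T.

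Take ABC with angles 2α, β, α+β at A, B, C, with AB = c² and AC = bc. Choose O on the bisector at A with AO = b². Choose D on AB and E on BC so that BDOE is a parallelogram. Then AOC and AOD are copies of bT, and OCE is a copy of aT. The parallelogram has angle β and sides ba and a² = (c − b)c, so it splits into b(c − b) pairs of tiles. This realizes row 3 with j = k.
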